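\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cc}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\RR}{\mathcal R}
\newcommand{\oo}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\inst}{\mathrm{inst}}
\newcommand{\mono}{\mathrm{mono}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SW}{SW}
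\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Theta functions and Vafa--Witten invariants]
{Theta functions and Vafa--Witten invariants of surfaces of geometric genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth projective complex surface with $p_g=b_1=0$, and let $H$ be any ample divisor on $S$. We determine the refined rank $2$ Vafa--Witten invariants of $(S,H)$ in closed form, and we prove that they satisfy $S$-duality.

If $S$ is rational and $K_SH\le 0$, these invariants are the $\chi_y$-genera of the moduli spaces of stable sheaves. G\"ottsche expressed their generating function by a theta function of the indefinite lattice $H^2(S,\Z)$. In the limit where $H$ becomes isotropic, he proved the transformation law predicted by Vafa and Witten \cite{VW}; see \cite[Thms.~4.1 and 5.1]{Go}. We remove both the rationality and the condition $K_SH\le0$. Our results thus cover Enriques and Dolgachev surfaces, all surfaces of general type with $p_g=0$, and their blowups, in every chamber.

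After enough blowups, the generating function takes the form
$$Z^H_C=|T|\,h_S^2\,\Theta^{H,J}_C+\sum_a\SW^J(a)\,\V_C(a)$$
(Theorem \ref{main}). Here $T$ is the torsion of $H^2(S,\Z)$, $h_S$ is the generating function for the Hilbert schemes of points, and $\Theta^{H,J}_C$ is an indefinite theta function. The second term is a finite sum of Seiberg--Witten invariants times explicit quotients of classical theta functions. After adding an explicit nonholomorphic term, $Z^H_C$ satisfies $S$-duality for every $H$ (Theorem \ref{sdual}). For a minimal surface of general type, $Z_C^H$ is $-|T|$ times the series of the del Pezzo surface of the same degree, plus two explicit terms (Theorem \ref{gentype}). For rational surfaces with $K_SH>0$, G\"ottsche defined his series formally and expected it to have a geometric meaning \cite[Rem.~4.3(2)]{Go}. We show that it is the Vafa--Witten series.

The proof has three steps. The wallcrossing terms of the instanton and monopole branches are residues of one rational function, and their sum is G\"ottsche's term. Hecke modifications then show that the virtual $\chi_y$-genus is a universal linear expression in the Donaldson invariants. Finally, the unknown universal functions are read off from the blowup of $\PP^2$ in $11$ points. Its lattice has a reflection which fixes the canonical class and changes exactly one pair of Seiberg--Witten invariants.

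The full $S$-duality conjecture concerns all ranks. We treat neither rank greater than $2$ nor $b_1>0$. As in \cite{Go}, the series for a first Chern class divisible by $2$ is defined on a blowup; we do not compare it with the definition by Joyce--Song pairs.

Much related work has been done since \cite{Go}. The invariants were defined by Tanaka and Thomas \cite{TT}, \cite{Th}. Higher rank on rational and ruled surfaces is studied in \cite{Ma}, \cite{Mz}, \cite{AMP}, \cite{Al}. For $p_g>0$, G\"ottsche and Kool \cite{GK} conjectured a formula refining \cite{VW}, \cite{DPS}, and our $\V_C(a)$ is its summand with $\chi(\oo_S)=1$. The monopole part of that conjecture was proved in \cite{AKL}, building on \cite{GT}, \cite{La}, \cite{KLT}. For $b_+=1$, a decomposition into a theta integral and Seiberg--Witten terms is predicted in physics \cite{MW}, \cite{MM}; see also \cite{U}. The idea of finding the Seiberg--Witten terms from wallcrossing is due to Moore and Witten \cite{MW}. Feehan and Leness \cite{FL} also determine universal coefficients from examples with $K^2=\chi(\oo)-3$. The recent approach to Mochizuki's formula in \cite{KMT} leaves the case $p_g=0$ open.

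\section{Notation and background}

A surface is always smooth and projective with $p_g=b_1=0$, so that $\Pic(S)=H^2(S,\Z)$. Let $T$ be the torsion subgroup and $K=K_S$. The lattice $\Gamma=\Gamma_S=\Pic(S)/T$ is unimodular of signature $(1,b-1)$, where $b=10-K^2$, and the Euler number is $e(S)=12-K^2$. Let $\cc=\cc_S\subset\Gamma\otimes\mathbb R$ be the component of $\{H^2>0\}$ containing the ample classes. We use the same letter for a class, its image in $\Gamma$ and its pullbacks. The blowup of $S$ in a point is $\widehat S$, with exceptional curve $E$, and $\eps$ is $0$ or $1$. Indicator functions are written $\one$.

\subsection{Seiberg--Witten invariants}
For $a\in\Pic(S)$ put $\chi(a)=1+a(a-K)/2$ and $c_a=2a-K$. Then $c_a^2=K^2+8(\chi(a)-1)$. Let $s(a)=1$ if $a$ is effective and $\chi(a)\ge1$, and $s(a)=0$ otherwise. If $\chi(a)\ge1$, then $s(a)+s(K-a)=1$, by Riemann--Roch and $p_g=0$. For $J\in\cc$ put
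$$\SW^J(a)=s(a)-\tfrac12\big(1+\sgn(c_aJ)\big)\quad\text{if }\chi(a)\ge1,$$
with $\sgn0=0$, and $\SW^J(a)=0$ otherwise. These are the Seiberg--Witten invariants in the chamber of $J$, but we only use this definition. Note that $\SW^J(K-a)=-\SW^J(a)$.

We call $J\in\cc_S$ \emph{neutral} if there is a birational morphism $S\to S_1$ with $K_{S_1}^2=-1$ such that $J\in\cc_{S_1}$ and $JK_{S_1}=0$. Minimal surfaces have $K^2\ge0$, so neutral classes exist whenever $K^2\le-1$.

\begin{lem}\label{sw}
\begin{enumerate}
\item $\SW^J$ has finite support.
\item Let $J\in\cc_S$. If $\chi(a+jE)\ge1$ on $\widehat S$, then $s(a+jE)=s(a)$ and $\SW^J(a+jE)=\SW^J(a)$.
\item If $J$ is neutral, then $\SW^J$ is supported on classes with $\chi(a)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ be ample. If $\SW^A(a)\ne0$, then $|c_aA|\le|KA|$. If $\SW^J(a)\ne\SW^A(a)$, then $c_a$ is orthogonal to a point of the segment $[A,J]$. As $c_a^2\ge K^2$, each condition leaves finitely many classes.

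(2) We have $\chi(a+jE)=\chi(a)-j(j-1)/2$. One of $a+jE$ and $K_{\widehat S}-a-jE$ is effective, and so is its pushforward.

(3) By (2) we can assume $K^2=-1$. Let $a$ be effective with $\chi(a)\ge2$, so that $c_a\in\pm\cc$. It suffices to show that $c_a\in\cc$. If $S$ is not of general type, there is a nonzero nef class $P$ with $KP\le0$, and then $c_aP\ge0$. Otherwise let $K_0$ and $a_0$ be the images of $K$ and $a$ on the minimal model. If $c_a\in-\cc$, then $-K_0^2\le c_{a_0}K_0<0$. The Hodge index theorem gives $c_{a_0}^2\le K_0^2$, so $\chi(a)\le\chi(a_0)\le1$, a contradiction.
\end{proof}

Let $R_0$ be the blowup of $\PP^2$ in the base points of a general pencil of cubics, with fibre class $F$. Let $R_m$ be its blowup in $m$ general points, so that $K_{R_m}=-F+E_1+\dots+E_m$. Put $k_1=K_{R_1}=E_1-F$ and $k_2=E_2$. There are orthogonal decompositions
$$\Gamma_{R_1}=\Gamma_0\oplus\Z k_1,\qquad \Gamma_{R_2}=\Gamma_0\oplus\Z k_1\oplus\Z k_2,\qquad k_1^2=k_2^2=-1,$$
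where $\Gamma_0\ni F$ is the even unimodular lattice of signature $(1,9)$. Let $\sigma$ be the isometry of $\Gamma_{R_2}$ which fixes $\Gamma_0$ and exchanges $k_1$ and $k_2$. It preserves $K_{R_2}=k_1+k_2$ and $\cc$.

\begin{lem}\label{swap}
On $R_1$ we have $\SW^J=\frac12(\one_0-\one_{k_1})$ for neutral $J$. On $R_2$ we have $s-s\circ\sigma=\one_{k_2}-\one_{k_1}$.
\end{lem}

\begin{proof}
Let $G$ be the fibre class of a ruling of $R_1$. Then $G_0=G-2k_1$ lies in $\Gamma_0\cap\cc$, and $G_0^2=4$. Suppose $s(a)=1$, and write $c_a=c+xk_1$ with $c\in2\Gamma_0$ and $x$ odd. Then $c^2\ge x^2-1$ and $cG_0-2x=c_aG\ge2$. If $c=0$, this gives $x=-1$ and $a=0$. Otherwise $cG_0$ is a nonzero even integer with $(cG_0)^2\ge4x^2-4$, so $|cG_0|\ge2|x|$. Hence $cG_0>0$, so $c_aJ=cJ>0$ and $\SW^J(a)=0$. This proves the first claim. The second follows from Lemma \ref{sw}(2), because $s-s\circ\sigma=\SW^J-\SW^J\circ\sigma$.
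\end{proof}

\subsection{Theta functions}
Put $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$ and $\lambda=y^{1/2}-y^{-1/2}$, and let $\eta$ be the Dedekind eta function. We write
\begin{gather*}
\theta_{1,1}=q^{1/8}\lambda\prod_{n>0}(1-q^n)(1-q^ny)(1-q^ny^{-1}),\qquad
g=\frac1{\eta^9\theta_{1,1}},\qquad h_S=\eta^{K^2}g,\\
\vartheta_\eps=\sum_{n\in\Z+\eps/2}q^{n^2}y^n,\qquad B_\eps=\vartheta_\eps/\eta^2,\qquad\psi_k=\vartheta_0+i^k\vartheta_1.
\end{gather*}
The function $g$ is a Jacobi form of weight $-5$ and index $-\frac12$ with the character of $\eta^{12}$, and
\begin{equation}\label{thS}
\vartheta_\eps(-1/\tau,z/\tau)=\sqrt{\tau/2i}\;e^{\pi iz^2/2\tau}\,\psi_{2\eps}(\tau,z).
\end{equation}
We call a family of functions $(Y_C)_{C\in\Gamma/2\Gamma}$ \emph{$S$-dual} if
\begin{equation}\label{Slaw}
\begin{split}
Y_C(\tau+1,z)&=e^{-\pi i(e(S)/6+C^2/2)}Y_C(\tau,z),\\
Y_C(-1/\tau,z/\tau)&=-i\,(2\tau/i)^{-b/2}e^{-\pi i(K^2/2+2)z^2/\tau}\sum_{D\in\Gamma/2\Gamma}(-1)^{CD}Y_D(\tau,z).
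\end{split}
\end{equation}
This is the law of \cite[Thm.~5.1]{Go}. By \eqref{thS}, $(Y_C)$ is $S$-dual for $S$ if and only if the family $Y_{C+\eps E}=B_\eps Y_C$ is $S$-dual for $\widehat S$.

For $H,L\in\cc$ put
\begin{align*}
\Theta_C^{H,L}&=\frac12\sum_{\xi\in C+2\Gamma}\big(\sgn(\xi H)-\sgn(\xi L)\big)q^{-\xi^2/4}y^{-\xi K/2},\\
\RR_C^H&=\frac12\sum_{\xi\in C+2\Gamma}\Big(\operatorname{erf}\Big(\sqrt{\tfrac{\pi\Im\tau}{H^2}}\big(\xi H+\tfrac{\Im z}{\Im\tau}KH\big)\Big)-\sgn(\xi H)\Big)q^{-\xi^2/4}y^{-\xi K/2}.
\end{align*}
The first is the theta function of \cite{GZ}, \cite{Go}; it is odd in $z$. By Zwegers' theorem \cite[Ch.~2]{Zw},
\begin{equation}\label{zw}
h_S^2\big(\Theta^{H,L}_C+\RR^H_C-\RR^L_C\big)\quad\text{is $S$-dual.}
\end{equation}
This also holds for an integral isotropic class $L\in\overline\cc$ with $KL\ne0$, if we put $\RR^L_C=0$ and define $\Theta_C^{H,L}$ by meromorphic continuation. Passing from $(S,C)$ to $(\widehat S,C+\eps E)$ multiplies $h_S^2\Theta_C^{H,L}$ and $h_S^2\RR_C^H$ by $B_\eps$. If $J,J'$ are neutral with respect to the same $S_1$, then
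\begin{equation}\label{vanish}
\Theta^{J,J'}_C=0,\qquad\RR^J_C=0.
\end{equation}
Indeed $K_{S_1}^\perp\subset\Gamma_{S_1}$ is an orthogonal summand of $\Gamma$, and multiplication by $-1$ on this summand changes the sign of every term.

For $a\in\Pic(S)$ with $\chi(a)=1$ we define
\begin{align*}
U_k(a)&=(2\eta^2)^{K^2}\,g\big(\tfrac{\tau+k}2,z\big)\,\psi_k^{aK-K^2}\psi_{k+2}^{-aK}\qquad(k\in\Z),\\
U_\infty(a)&=g(2\tau,2z)\,B_1^{aK-K^2}B_0^{-aK},\\
\V_C(a)&=(-1)^{aC}\big(U_0(a)+i^{C^2}U_1(a)\big)+n_C(a)\,U_\infty(a).
\end{align*}
Here $n_C(a)$ is the number of $L\in\Pic(S)$ with $C-2L=K-a$.

\begin{lem}\label{V}
Let $\nu$ be a finitely supported function on $\{a\mid\chi(a)=1\}$ with $\nu(K-a)=-\nu(a)$.
\begin{enumerate}
\item $\V_{C+\eps E}(a)+\V_{C+\eps E}(a+E)=B_\eps\V_C(a)$, where the left side is taken on $\widehat S$.
\item The series $\sum\nu(a)(-1)^{aC}(U_0(a)+i^{C^2}U_1(a))$ consists of those terms of $2\sum\nu(a)(-1)^{aC}U_0(a)$ whose $q$-exponent lies in $\Z-C^2/4-e(S)/12$.
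\item The averages of $\sum\nu(a)\V_C(a)$ over the cosets $C+T$ form an $S$-dual family.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the definition and $\psi_k+(-1)^\eps\psi_{k+2}=2i^{k\eps}\vartheta_\eps$.

(2) The sum of these terms is $\frac12\sum_{k=0}^3i^{kC^2}\sum\nu(a)(-1)^{aC}U_k(a)$. The summands for $k$ and $k+2$ agree, because $U_{k+2}(a)=-U_k(K-a)$ and $C^2\equiv CK\bmod2$.

(3) The first law follows from (2) and $K^2-aK=(K-a)^2$. Put $\rho=i(\tau/i)^{-b/2}e^{-\pi i(K^2/2+2)z^2/\tau}$. By \eqref{thS} and the transformation law of $g$, the substitution $(\tau,z)\mapsto(-1/\tau,z/\tau)$ sends $U_\infty(a)$, $U_0(a)$, $U_1(a)$ to
$$2^{b/2}\rho\,U_0(K-a),\qquad2^{-b/2}\rho\,U_\infty(K-a),\qquad i^{aK}e^{-\pi iK^2/4}\rho\,U_1(K-a).$$
The average of $n_C(a)$ is $\one(C\equiv K-a\bmod2\Gamma)$. Now replace $a$ by $K-a$. The terms with $U_0$ and $U_\infty$ on the two sides of \eqref{Slaw} agree by the orthogonality of characters. Those with $U_1$ agree by $a^2=aK$ and the Gauss sum
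$$\sum_{D\in\Gamma/2\Gamma}i^{D^2}(-1)^{D(C+a)}=2^{b/2}e^{\pi iK^2/4}\,i^{-(C+a)^2}.\qedhere$$
\end{proof}

\subsection{Moduli spaces}
Put $f(x)=(y^{-1/2}-y^{1/2}e^{-x})/(1-e^{-x})$. For a $K$-theory class $V$ with Chern roots $x_j$ we write
$$f(V)=\prod f(x_j),\qquad X(V)=\prod x_jf(x_j),\qquad\{V\}=\prod(e^{x_j/2}-e^{-x_j/2}).$$
We denote by $Ve^t$ the twist by a line bundle or character with first Chern class $t$, and put $\Eu(Ve^t)=\sum_kc_k(V)t^{\operatorname{rk}V-k}$.

Let $C\in\Pic(S)$, and let $A$ be ample with $CA$ odd. Such an $A$ exists if and only if $C\notin2\Gamma$. Let $M^A(C,d)$ be the moduli space of $A$-stable rank $2$ sheaves $\E$ with determinant $C$ and $c_2-C^2/4=d$. It has virtual dimension $v=4d-3$ and virtual tangent bundle $\TT=1-\RHom(\E,\E)$.

The moduli space of stable Higgs pairs $\E\to\E\otimes K$ has a $\mathbb C^*$-action, with character $y$, and virtual tangent bundle $\mathbb N=\TT-\TT^\vee y$. The refined Vafa--Witten invariant $\mathrm{VW}^A(C,d)$ of \cite{TT}, \cite{Th} is, by virtual Riemann--Roch, the sum over the fixed components $Y$ of
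\begin{equation}\label{vw}
\int_{[Y]^\vir}\widehat A(\mathbb N^{\mathrm{fix}})\big/\{\mathbb N^{\mathrm{mov}}\}.
\end{equation}
The \emph{instanton} locus $M^A(C,d)$ contributes $(-1)^v$ times its shifted virtual $\chi_{-y}$-genus $\int X(\TT)$. The other components are the \emph{monopole} components. We put
$$Z^A_C=Z^{S,A}_C=\frac1\lambda\sum_d(-1)^v\,\mathrm{VW}^A(C,d)\,q^{d-e(S)/12}=Z_C^{\inst,A}+Z_C^{\mono,A}.$$

A \emph{descendent} is a polynomial $P=P(\E)$ in the classes $\int_S\gamma\ch_k(\E)$, with $k\ge2$ and $\gamma\in H^*(S)$. Here $\E$ is normalized by a formal twist with $(\det\E)^{-1/2}$, so twisting by a line bundle does not change $P$. Let $c_2(\E)=u+\omega+d\cdot\mathrm{pt}$ be the K\"unneth decomposition. We put $\mu(\alpha)=\int_S\omega\alpha$ and $\square=\int_S\omega^2$. The integrals of $e^{\mu(\alpha)+pu}$ are the Donaldson invariants. For a series in $\alpha$ and $p$, let $[\ ]_v$ be its part of degree $v$, where $\deg\alpha=1$ and $\deg p=2$.

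\subsection{Hilbert schemes}
We have $\lambda h_S=\sum_n q^{n-e(S)/24}\int_{S^{[n]}}X(T_{S^{[n]}})$; see \cite[\S2.5]{Go}. Let $L_1+L_2=C$ and $\xi=L_1-L_2$. On $S^{[n_1]}\times S^{[n_2]}$ let $T_1,T_2$ be the tangent bundles of the factors, and let $\E_j=\mathcal I_j\otimes L_j$ be the twisted universal ideal sheaves. For $\E=\E_1+\E_2e^t$ we have
\begin{equation}\label{split}
\TT=T_1+T_2-1+N_\xi,\qquad N_\xi=-\RHom(\E_1,\E_2)e^t-\RHom(\E_2,\E_1)e^{-t}.
\end{equation}
Let $\int_{\xi,d}$ be the sum of the integrals over the $S^{[n_1]}\times S^{[n_2]}$ with $n_1+n_2=d+\xi^2/4$. By \cite{EGL}, all such integrals below depend only on the intersection numbers of $K$ and the classes involved. Put
$$\delta_{\xi,d}(P)=\Res_{t=0}\int_{\xi,d}\frac{P(\E_1+\E_2e^t)}{\Eu(N_\xi)}.$$
Only the part of $P$ of degree $v$ contributes, and $\delta_{-\xi,d}=-\delta_{\xi,d}$.

Call $H\in\cc$ \emph{general} if $\xi H\ne0$ for all $\xi\in C+2\Gamma$. For such $H$ put
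\begin{equation}\label{Phi}
\Phi^H_{C,d}(P)=\int_{[M^A(C,d)]^\vir}P+|T|\sum_{\xi\in C+2\Gamma,\ \xi H>0>\xi A}\delta_{\xi,d}(P).
\end{equation}
Mochizuki's wallcrossing formula \cite[\S1.3.1]{Mo} says that, for ample $H$, this is the integral of $P$ over $[M^H(C,d)]^\vir$. In particular \eqref{Phi} does not depend on $A$.

\section{Wallcrossing and blowup formulas}

\subsection{Wallcrossing}
Both branches are governed by the series
$$\Psi_\xi(t)=-\frac1{\lambda^2}\sum_dq^{d-e(S)/12}\int_{\xi,d}X(T_1+T_2)f(N_\xi).$$
Its coefficients are rational functions of $e^t$ with poles only at $1,y,y^{-1}$, and $\Psi_{-\xi}(t)=\Psi_\xi(-t)$. Let $\mm_\xi$ be the residue of $\Psi_\xi\,dt$ at $e^t=y^{-1}$.

\begin{lem}\label{mono}
We have $\mm_\xi=0$ if $\chi(\xi)\le0$. For ample $H$ with $CH$ odd,
\begin{equation}\label{monosum}
Z^{\mono,H}_C=\sum_{L\in\Pic(S)}\big(s(K-\xi)-\one(\xi H<0)\big)\,\mm_\xi,\qquad\text{where }\xi=C-2L.
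\end{equation}
\end{lem}

\begin{proof}
Put $a=K-\xi$, $n=n_1+n_2$ and $Q=\RHom(\E_1,\E_2\otimes K)$. The class $Q'=\chi(a)-Q$ has rank $n$, and $c_k(Q')=0$ for $k>n$ by \cite{CO}, \cite{GT}. Hence
$$1/\Eu(Qe^w)=w^{-\chi(a)}c_n(Q'e^w).$$
Substitute $e^t=e^w/y$ in \eqref{split}. By Serre duality, the fixed part of $\mathbb N$ becomes $T_1+T_2-1+Qe^w$. Since $\{V^\vee y\}/\{V\}=(-1)^{\operatorname{rk}V}f(V)$, we get
\begin{equation}\label{integrand}
w^{-\chi(a)}c_n(Q'e^w)\frac{\widehat A(\mathbb N^{\mathrm{fix}})}{\{\mathbb N^{\mathrm{mov}}\}}=\frac{(-1)^{v+1}}\lambda X(T_1+T_2)f(N_\xi).
\end{equation}
The left side is regular at $w=0$ if $\chi(a)=\chi(\xi)\le0$. This proves the first claim.

The monopole locus is the union of the nested Hilbert schemes of nonzero maps $\E_1\to\E_2\otimes K$, where $\xi H>0$ and $a$ is effective. By \cite[II, \S5]{GT}, the virtual class of such a scheme pushes forward to
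$$c_n(Q'e^w)\cap\big([S^{[n_1]}\times S^{[n_2]}]\times[\,|a|\,]^\vir\big),$$
where $w$ is the hyperplane class of $|a|$. As $H^2(a)=0$, integration over $[\,|a|\,]^\vir$ is $\Res_{w=0}w^{-\chi(a)}(\ \cdot\ )$. By \eqref{vw} and \eqref{integrand}, the pair $(L_1,L_2)$ contributes $\mm_\xi$. This accounts for the terms of \eqref{monosum} with $\xi H>0$. The other terms vanish: if $\xi H<0$ and $\chi(\xi)\ge1$, then $s(K-\xi)=1$.
\end{proof}

For $C\notin2\Gamma$ and any general $H\in\cc$, we define $Z_C^{\mono,H}$ by the finite sum \eqref{monosum}, and we put
$$Z_C^{\inst,H}=\frac1\lambda\sum_d\Phi^H_{C,d}(X(\TT))\,q^{d-e(S)/12},\qquad Z^H_C=Z_C^{\inst,H}+Z_C^{\mono,H}.$$
G\"ottsche's wallcrossing formula now holds without restriction on $S$ or $H$.

\begin{thm}\label{wall}
$Z^H_C-Z^L_C=|T|\,h_S^2\,\Theta_C^{H,L}$ for all general $H,L\in\cc$.
\end{thm}

\begin{proof}
Let $\xi H>0>\xi L$. Since $X(1)=-\lambda$, the class $\xi$ contributes $|T|\Res_{e^t=1}\Psi_\xi\,dt$ to the difference of the instanton parts. To that of the monopole parts it contributes $|T|(\mm_\xi-\mm_{-\xi})$, and $-\mm_{-\xi}=\Res_{e^t=y}\Psi_\xi\,dt$. By the residue theorem in the variable $e^t$, the three residues add up to $\Psi_\xi(+\infty)-\Psi_\xi(-\infty)$. We have $f(\pm\infty)=y^{\mp1/2}$, and the rank of the first summand of $N_\xi$ minus that of the second is $-\xi K$. So the sum is $h_S^2\,q^{-\xi^2/4}(y^{-\xi K/2}-y^{\xi K/2})$.
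\end{proof}

\subsection{Blowups}
Kuhn, Leigh and Tanaka \cite{KLT} prove that blowing up, and adding $\eps E$ to the first Chern class, multiplies the generating function of the shifted $\chi_{-y}$-genera in rank $2$ by $q^{1/12}B_\eps$. They prove this for the virtual genera of $M^A(C,d)$ with $CA$ odd, and also for the equivariant genera of the moduli spaces of framed sheaves on $\PP^2$. We use the second version as in \cite{AKL}.

\begin{prop}\label{blow}
\begin{enumerate}
\item $Z^{\widehat S,H}_{C+\eps E}=B_\eps Z^{S,H}_C$ for $C\notin2\Gamma$ and general $H\in\cc_S$.
\item There is a series $g_\infty$, independent of $S$ and $a$, such that $\mm_{K-a}=g_\infty B_1^{aK-K^2}B_0^{-aK}$ whenever $\chi(a)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{Psiblow}
\sum_{j\equiv\eps\bmod2}\Psi^{\widehat S}_{\xi+jE}=B_\eps\Psi^S_\xi.
\end{equation}
Divide both sides by the term $n_1=n_2=0$ of $\Psi^S_\xi$. By \cite{EGL}, all coefficients become polynomials in $\xi^2,\xi K,K^2$. So we can assume that $S$ is toric and that the centre $o$ of the blowup is a fixed point. By localization, as in \cite{GNY1}, the normalized $\Psi^S_\xi$ is the nonequivariant limit of a product over the fixed points of $S$. Each factor is the generating function for framed sheaves on $\PP^2$, with framing weights those of $L_1$ and $L_2e^t$. On the left of \eqref{Psiblow}, the factor at $o$ is replaced by the generating function for framed sheaves on the blown up plane. Thus \eqref{Psiblow} follows from \cite{KLT}.

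Taking residues gives $\sum_{j\equiv\eps}\mm_{\xi+jE}=B_\eps\mm_\xi$. With Lemma \ref{sw}(2), this proves (1) for the monopole part. For the instanton part and $H=A$ it is \cite{KLT}. Theorem \ref{wall} then gives (1) for all $H$.

If $\chi(\xi)=1$, only $j=\eps$ contributes, so $\mm_{\xi+\eps E}=B_\eps\mm_\xi$. The series $\mm_\xi B_1^{\xi^2}B_0^{K^2-\xi^2}$ depends only on $(K^2,\xi^2)$, and it is unchanged when this pair is replaced by $(K^2-1,\xi^2-\eps)$. Any two pairs lead to a common one by such steps. As $\xi^2=K^2-aK$ for $\xi=K-a$, this proves (2).
\end{proof}

\begin{defn}\label{extend}
For $C\notin2\Gamma$ and any $H\in\cc$ put $Z_C^H=Z_C^A+|T|h_S^2\Theta_C^{H,A}$. For $C\in2\Gamma$ put $Z^{S,H}_C=Z^{\widehat S,H}_{C+E}/B_1$, following \cite[\S5]{Go}.
\end{defn}

Blowing up two distinct points shows that this is independent of the centre. It also shows that Theorem \ref{wall} and Proposition \ref{blow}(1) hold for all $C$ and all $H,L\in\cc_S$.

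\subsection{Rational surfaces}\label{rat}
If $S$ is rational, we can choose $A$ with $KA<0$. Then $M^A(C,d)$ is smooth of dimension $v$, and there are no monopole components. By Theorem \ref{wall}, $\lambda Z^H_C$ is therefore G\"ottsche's series $\mathbb X_C^{S,H}$ for every general ample $H$, even if $KH>0$. We need three known results.

First, if $G$ is the fibre class of a ruling, then by \cite[Thm.~5.1]{Go}
\begin{equation}\label{R1}
Z^H_C-h_S^2\Theta_C^{H,G}\quad\text{is $S$-dual.}
\end{equation}

Now let $S=R_m$, and let $CF$ be odd. For fixed $d$ and $n\gg0$, the chamber of $H+nF$ does not depend on $H$. We denote it by the superscript $F$. It contains ample classes $A$ with $KA<0$, so $Z_C^F=Z_C^{\inst,F}$. By \cite[Thm.~7.3]{Go},
\begin{equation}\label{R2}
Z^{R_0,F}_C=\tfrac12\Big(g\big(\tfrac\tau2,z\big)+i^{C^2}g\big(\tfrac{\tau+1}2,z\big)\Big).
\end{equation}
This is the part of $g(\tau/2,z)$ with exponents in $\Z-C^2/4$.

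Finally, the Donaldson invariants of $R_m$, in the complex orientation, are
\begin{equation}\label{R3}
\Phi^F_{C,d}(e^{\mu(\alpha)+pu})=\bigg[\frac{e^{\alpha^2/2+2p}}{\cosh(F\alpha)}\prod_{j=1}^m\frac{e^{E_j\alpha}+(-1)^{CE_j}e^{-E_j\alpha}}2\bigg]_v.
\end{equation}
This is \cite[\S5.3]{GZ} for $m=0$, combined with the blowup formula of \cite{FS}. The wallcrossing formula assumed in \cite{GZ} is proved for rational surfaces in \cite{GNY1}.

\section{The virtual $\chi_y$-genus and the Donaldson invariants}

In this section $C\notin2\Gamma$, and $H\in\cc$ is general.

\subsection{Hecke modifications}
The next relation is a global form of Nekrasov's Dyson--Schwinger equation \cite{Nk}. The geometry behind it is that of \cite{Ne}, \cite{MMSV}. We write $\oo_\Delta$ for the structure sheaf of the point of $S$ over which we integrate.

\begin{lem}\label{hecke}
For every descendent $P$, every $\gamma\in H^*(S)$ and every $j\ge0$,
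\begin{multline*}
\Phi^H_{C,d}\Big(P\int_S\gamma\Coeff_{x^{-1}}\big[x^j\Eu(\E K^{-1}e^{-x})\big]\Big)\\
=-\Phi^H_{C,d-1}\Big(\int_S\gamma\Coeff_{x^{-1}}\Big[\frac{x^jP(\E-e^x\oo_\Delta)}{\Eu(\E^\vee e^x)}\Big]\Big).
\end{multline*}
\end{lem}

\begin{proof}
We treat the two kinds of terms in \eqref{Phi} separately. Consider the derived moduli space of inclusions $\E'\subset\E$ of colength $1$, with $\E\in M^A(C,d-1)$. Since $CA$ is odd, $\E$ is stable if and only if $\E'$ is. This space is the derived projectivization of $\E$ over $M^A(C,d-1)\times S$, and also that of $\E'^\vee\otimes K[1]$ over $M^A(C,d)\times S$; see \cite[\S2]{MMSV}. Both complexes are perfect of amplitude $[-1,0]$, so its virtual class is the virtual pullback from either side. Let $x$ be the first Chern class of the line $\E/\E'$. The two pushforwards of $x^j$ are
$$\Coeff_{x^{-1}}\big[x^j/\Eu(\E^\vee e^x)\big]\qquad\text{and}\qquad-\Coeff_{x^{-1}}\big[x^j\Eu(\E'K^{-1}e^{-x})\big].$$
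We have $\E'=\E-e^x\oo_\Delta$ and $\det\E'=\det\E$. Computing the integral of $\gamma x^jP(\E')$ in both ways proves the relation for $M^A$. The same argument proves it for the Hilbert schemes, with $\E$ of rank $1$.

Now consider $\delta_{\xi,d}$, where $\E=\E_1+\E_2e^t$. We can ignore the normalization of $\E$, which only shifts $x$ in the polynomial $x^j$. On each side the coefficient of $x^{-1}$ is the sum of the residues at $x=0$ and $x=t$. Apply the rank $1$ relation for $\E_1$ to
$$x^jP\cdot\Eu(\E_2e^tK^{-1}e^{-x})/\Eu(N_\xi),$$
expanded in nonnegative powers of $x$. Replacing $\E_1$ by $\E_1-e^x\oo_\Delta$ adds $\E_2e^tK^{-1}e^{-x}+(\E_2e^t)^\vee e^x$ to $N_\xi$. The first summand cancels the extra numerator, and the second completes $\Eu(\E_1^\vee e^x)$ to $\Eu(\E^\vee e^x)$. Hence the residues at $x=0$ agree. Those at $x=t$ agree by symmetry.
\end{proof}

\begin{prop}\label{reduce}
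There are polynomials $P_{v,k}$ over $\Q(y^{1/2})$, independent of $S$, $C$ and $H$, such that
$$\Phi^H_{C,d}(X(\TT))=\sum_{0\le k\le v/4}\Phi^H_{C,d-k}\big(P_{v,k}(K^2,u,\mu(K),\square)\big).$$
The descendent $P_{v,k}$ has degree $v-4k$.
\end{prop}

\begin{proof}
Call a descendent \emph{universal} if it is a linear combination of integrals over powers of $S$ of monomials in the diagonals and the pullbacks of $K$, $\mathrm{pt}$ and the $\ch_k(\E)$. Note that $c_2(S)=12\,\mathrm{pt}-K^2$. By Grothendieck--Riemann--Roch, the part of $X(\TT)$ of degree $v$ is universal.

Give $\ch_k$ the weight $k-2$. The coefficient on the left of Lemma \ref{hecke} is $\pm c_{j+3}(\E K^{-1})$. This is a nonzero multiple of $\ch_{j+3}(\E)$ plus terms of smaller weight. So, applied to K\"unneth components, the lemma expresses $\Phi_{C,d}^H$ of a universal monomial of positive weight by $\Phi^H_{C,d}$ of universal descendents of smaller weight and $\Phi^H_{C,d-1}$ of universal descendents. The coefficients do not depend on $S,C,H$. Since $\Phi^H_{C,d}=0$ for $v<0$, induction on $d$ and on the weight leaves only monomials in which every $\ch_k$ is $\ch_2=-c_2$. Integrating out the diagonals turns these into polynomials in $K^2,u,\mu(K),\square$.
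\end{proof}

For $\beta\in\Gamma\otimes\mathbb C$, define a linear form on the polynomials in $u$ and the $\mu(\alpha)$ by $\langle e^{\mu(\alpha)+pu}\rangle_\beta=e^{\alpha^2/2+2p+\beta\alpha}$. Put $\Pi_v(\beta)=\sum_k\langle P_{v,k}\rangle_\beta$. Here $\mu(K)$ acts as a directional derivative in $\alpha$, and $\square$ as the Laplacian in $10-K^2$ variables. So $\Pi_v(\beta)$ is a universal polynomial in $K^2,\beta K,\beta^2$, and $\Pi_v(-\beta)=(-1)^v\Pi_v(\beta)$.

\begin{lem}\label{Pi}
If $\chi(a)=1$, then $\displaystyle\frac{2^{K^2}}\lambda\sum_{v\ge0}\Pi_v(-c_a)\,q^{(v+3)/4-e(S)/12}=U_0(a)$.
\end{lem}

\begin{proof}
We have $c_a^2=K^2$. After division by $2^{K^2}q^{K^2/12}$, each coefficient on either side is a polynomial in $K^2$ and $aK$. It therefore suffices to treat the Zariski dense set of values given by $S=R_m$ and $a=a_I=\sum_{j\in I}E_j$, where $I\subset\{1,\dots,m\}$.

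Let $C=C_0+\sum\eps_jE_j$, with $C_0\in\Gamma_{R_0}$ and $C_0F$ odd. The series in \eqref{R3} is
$$2^{-m}\frac{e^{F\alpha}}{\cosh(F\alpha)}\sum_I(-1)^{a_IC}e^{\alpha^2/2+2p-c_{a_I}\alpha}.$$
Since $F$ is orthogonal to $F$, $K$ and $c_{a_I}$, the value $\Pi_v(tF-c_{a_I})$ does not depend on $t$. So the factor $e^{F\alpha}/\cosh(F\alpha)$ can be replaced by $1$ when we apply Proposition \ref{reduce}. By \eqref{R2} and Proposition \ref{blow}(1), we obtain
$$2^{-m}\sum_I(-1)^{a_IC}\Pi_v(-c_{a_I})=\Coeff_{q^{(v+3)/4-e(S)/12}}\Big[\lambda\,g(\tau/2,z)\prod_jB_{\eps_j}\Big],$$
provided $v\equiv-C^2-3\bmod4$. If $v\equiv\sum\eps_j\bmod2$, we can choose $C_0$ so that this congruence holds. Otherwise both sides vanish; on the left, the terms for $I$ and its complement cancel. The identity thus holds for all $(\eps_j)$. The bracket equals $\lambda\sum_I(-1)^{a_IC}U_0(a_I)$, and Fourier inversion on $(\Z/2)^m$ finishes the proof.
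\end{proof}

\subsection{Sheaves with a section}
Fix $C$ and $d$, and put $\chi=\chi(\E)=2+C(C-2K)/4-d$. For $a\in\Pic(S)$ take $L_2=a$ and $L_1=C-a$, so that $\xi=C-2a$. Define
$$W(a)=\Res_{t=0}\Res_{w=0}\int_{\xi,d}\frac{P(\E_1+\E_2e^t)}{\Eu(N_\xi)}\cdot\frac{(w-t/2)^{\chi-1}}{\Eu(R\Gamma(\E_2)e^w)\Eu(R\Gamma(\E_1)e^{w-t})}.$$
Since $1/\Eu(R\Gamma(\E_2)e^w)=w^{-\chi(a)}\Eu(L_2^{[n_2]}e^w)$, we have $W(a)=0$ if $\chi(a)\le0$.

\begin{prop}\label{pairs}
Suppose that $\chi\ge1$, and that $CA>2KA$ for some ample $A$ with $CA$ odd. Then, for all general $H\in\cc$,
$$\Phi^H_{C,d}(P)=\sum_{a\in\Pic(S)}\big(s(a)-\one((C-2a)H<0)\big)W(a).$$
\end{prop}

\begin{proof}
First let $H=A$. We use Mochizuki's transition formula for rank $2$ pairs $\oo\to\E$, which holds for any $p_g$ \cite[\S1.2.1]{Mo}. Let $\zeta$ be the first Chern class of the relative tautological line bundle, and integrate $P\zeta^{\chi-1}$ over the moduli space of stable pairs. We have $H^2(\E)=0$ for $\E\in M^A(C,d)$. So for a small stability parameter this space is a virtual $\PP^{\chi-1}$-bundle over $M^A(C,d)$, and the integral is $\Phi^A_{C,d}(P)$. For a large parameter the space is empty.

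The critical values in between correspond to the split pairs $\E_1\oplus(\oo\to\E_2)$, with $a$ effective and $\xi A>0$. By the transition formula, each such locus contributes the residue at $t=0$ of the integral of $P\zeta^{\chi-1}$ divided by the Euler class of its virtual normal bundle. Let $w$ be the hyperplane class of $|a|$. On the locus we have $\E=\E_1e^{w-t}+\E_2e^w$ and $\zeta=w-t/2$, and the normal bundle is $N_\xi+R\Gamma(\E_1)e^{w-t}$. The virtual class is cut out of $[S^{[n_1]}\times S^{[n_2]}]\times[\,|a|\,]^\vir$ by $\Eu(L_2^{[n_2]}e^w)$. So the contribution is $W(a)$. This proves the claim for $H=A$: if $\xi A<0$ and $\chi(a)\ge1$, then $aA>KA$, so $s(a)=1$ and the term vanishes.

The second factor in the integrand of $W(a)$ is rational in $w$, has poles only at $0$ and $t$, and is asymptotic to $1/w$. Its two residues therefore add up to $1$. The substitution $(t,w)\mapsto(-t,w-t)$ shows that the residue at $w=t$ contributes $-W(C-a)$. Hence $W(a)-W(C-a)=\delta_{\xi,d}(P)$, and the two sides of the claim change in the same way across every wall.
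\end{proof}

\begin{lem}\label{coeff}
Let $K^2=-2$, $\chi(a)=1$, $\chi\ge1$ and $P=e^{\mu(\alpha)+pu}$. Then
$$W(a)-W(K-a)=\tfrac12\Big[e^{\alpha^2/2+2p}\big((-1)^{aC}e^{-c_a\alpha}-(-1)^{(K-a)C}e^{c_a\alpha}\big)\Big]_v.$$
\end{lem}

\begin{proof}
Put $D=C-K$. As $\chi(a)=1$, the residue in $w$ is evaluation at $w=0$, and $W(a)$ is the coefficient in Mochizuki's formula that is computed in \cite[\S4]{GNY2}. We only use the following consequence of that computation: $(-1)^{\chi(\xi)}W(a)$ is a universal function of $d$, $p$, $K^2$ and the intersection numbers of $D$, $c_a$ and $\alpha$. (The sign comes from the factor $t^{\chi(-\xi)}(-t)^{\chi(\xi)}$ of $1/\Eu(N_\xi)$. The class $K$ does not enter otherwise, because the instanton part of Nekrasov's free energy with one flavour has no term linear in $\eps_1+\eps_2$; see also \cite{Oh}.)

Modulo $2$ we have $\chi(\xi)+aC\equiv1+D(c_a-D)/2$ and $KC\equiv4d$. So, after multiplication by $(-1)^{aC}$, both sides of the claim are universal functions of these numbers.

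We can realize the same numbers on $R_2$ with $a=k_2$, so that $c_a=k_2-k_1$. Choose $F'\in\Gamma_0$ with $F'^2=0$ and $FF'=1$, and replace $D$ by $F'+nF+(Dc_a)k_1$. The integer $n$ can be chosen to preserve $D^2$, because $D^2\equiv Dc_a\bmod2$. The new $D$ and $c_a$ are linearly independent, so there is a complex class $\alpha$ with the required three intersection numbers.

We may thus assume $S=R_2$, $a=k_2$ and $CF=1$. Since $KF=0$, Proposition \ref{pairs} applies to $C$ and to $\sigma C$, with $A$ close to $F$. By Lemma \ref{swap},
$$W(k_2)-W(k_1)=\Phi^F_{C,d}(e^{\mu(\alpha)+pu})-\Phi^F_{\sigma C,d}(e^{\mu(\sigma\alpha)+pu}).$$
Put $s_j=(-1)^{Ck_j}$. By \eqref{R3}, the first term on the right is the part of degree $v$ of
$$\frac{e^{\alpha^2/2+2p}}{4\cosh(F\alpha)}\big(e^{(F+k_1)\alpha}-s_1e^{-(F+k_1)\alpha}\big)\big(e^{k_2\alpha}+s_2e^{-k_2\alpha}\big).$$
The second is obtained by exchanging the indices $1$ and $2$. The difference is $\frac12e^{\alpha^2/2+2p}\big(s_2e^{(k_1-k_2)\alpha}-s_1e^{(k_2-k_1)\alpha}\big)$, as claimed.
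\end{proof}

\subsection{Comparison with a rational surface}
Let $\V'_C(a)$ be $\V_C(a)$ with the factor $g(2\tau,2z)$ of $U_\infty$ replaced by the series $g_\infty$ of Proposition \ref{blow}.

\begin{prop}\label{compare}
Let $\phi\colon\Gamma_S\to\Gamma_{R_2}$ be an isometry preserving $K$ and $\cc$. Suppose that $\nu(a)=s(a)-s(\phi a)$ vanishes unless $\chi(a)=1$. Then
$$Z^{S,H}_C-|T|\,Z^{R_2,\phi H}_{\phi C}=\sum_{a\in\Pic(S)}\nu(a)\V'_C(a).$$
\end{prop}

\begin{proof}
The function $\nu=\SW^H-\SW^{\phi H}\circ\phi$ has finite support, and $\nu(K-a)=-\nu(a)$. By \eqref{monosum}, the monopole parts differ by $\sum\nu(a)n_C(a)\mm_{K-a}$, which is given by Proposition \ref{blow}(2).

For the instanton parts, fix $d$. Replace $C$ by $C+2nA$ with $n\gg0$. Then Proposition \ref{pairs} applies on both surfaces, to $d$ and all smaller discriminants. With Lemma \ref{coeff} it gives
\begin{multline*}
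\Phi^{H}_{C,d}(e^{\mu(\alpha)+pu})-|T|\,\Phi^{\phi H}_{\phi C,d}(e^{\mu(\phi\alpha)+pu})=\sum_a\nu(a)W(a)\\
=2^{K^2+1}\sum_a\nu(a)(-1)^{aC}\big[e^{\alpha^2/2+2p-c_a\alpha}\big]_v.
\end{multline*}
By Proposition \ref{reduce}, the corresponding difference for $X(\TT)$ is
$$2^{K^2+1}\sum_a\nu(a)(-1)^{aC}\Pi_v(-c_a).$$
Now sum over $d\in\Z-C^2/4$, using Lemmas \ref{Pi} and \ref{V}(2).
\end{proof}

\section{The generating function}

\begin{thm}\label{main}
Let $S$ be a surface with $p_g=b_1=0$, and let $C\in\Pic(S)$ and $H\in\cc_S$.
\begin{enumerate}
\item If $K^2\le-1$, then for every neutral class $J$
$$Z^{S,H}_C=|T|\,h_S^2\,\Theta^{H,J}_C+\sum_{a\in\Pic(S)}\SW^J(a)\,\V_C(a).$$
The sum is finite, and all its classes satisfy $\chi(a)=1$.
\item If $K^2\ge0$, let $\widetilde S$ be the blowup of $S$ in $K^2+1$ points. Then $Z^{S,H}_C=B_0^{-K^2-1}Z^{\widetilde S,H}_C$, and (1) applies to $\widetilde S$.
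\end{enumerate}
In particular $Z^{S,H}_C$ is the $q$-expansion of a meromorphic function of $(\tau,z)$.
\end{thm}

\begin{proof}
Part (2) is the blowup formula, and the last sentence of (1) is Lemma \ref{sw}. Let $\mathcal D^S_C$ be the difference of the two sides in (1). By Theorem \ref{wall} it does not depend on $H$. By Proposition \ref{blow} and Lemmas \ref{sw} and \ref{V}(1),
\begin{equation}\label{Dblow}
\mathcal D^{\widehat S}_{C+\eps E}=B_\eps\mathcal D^S_C.
\end{equation}

\emph{Case 1: $S=R_1$.} By Lemma \ref{swap},
$$\mathcal D_C=Z^J_C-\tfrac12\big(\V_C(0)-\V_C(K)\big),$$
and by \eqref{vanish} this does not depend on $J$. Suppose that $CF$ is odd, and write $C=C_0+\eps E_1$ modulo $2\Gamma$. Replacing $J$ by $J+nF$ with $n\to\infty$ gives $Z_C^J=Z^F_C=B_\eps Z^{R_0,F}_{C_0}$. We have $n_C(0)=n_C(K)=0$ and $CK\equiv\eps+1\bmod2$, so
$$\tfrac12\big(\V_C(0)-\V_C(K)\big)=\frac1{4\eta^2}\sum_{k=0}^1i^{kC^2}g\big(\tfrac{\tau+k}2,z\big)\big(\psi_k+(-1)^\eps\psi_{k+2}\big).$$
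By \eqref{R2}, this equals $B_\eps Z_{C_0}^{R_0,F}$. Hence $\mathcal D_C=0$.

View $R_1$ as the blowup of $\PP^2$ in ten points, with exceptional classes $e_1,\dots,e_{10}$. By the blowup and wallcrossing formulas, $\mathcal D_C$ is invariant under permutations of the $e_j$. So $\mathcal D_C=0$ whenever one of the numbers $C(e_j-K)$ is odd. The ten classes $e_j-K$ are independent modulo $2$ and orthogonal to $K$, so only $C\equiv0$ and $C\equiv K$ remain.

The family $Z_C^J$ is $S$-dual by \eqref{R1}, \eqref{zw} and \eqref{vanish}. By Lemma \ref{V}(3), so is $\mathcal D_C$. For $C\not\equiv0,K$, the law \eqref{Slaw} reads $\mathcal D_0+(-1)^{CK}\mathcal D_K=0$. Both signs occur, so $\mathcal D_0=\mathcal D_K=0$.

\emph{Case 2: $S=R_2$, with $J$ pulled back from $R_1$.} This follows from Case 1 and \eqref{Dblow}. It gives
$$Z^H_C-Z^{\sigma H}_{\sigma C}=\V_C(k_2)-\V_C(k_1).$$
By Proposition \ref{compare} with $\phi=\sigma$, the same holds with $\V'$ in place of $\V$. Taking $C=k_1$, we find $g_\infty=g(2\tau,2z)$. Thus $\V'=\V$ on every surface.

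\emph{General case.} Let $J$ be neutral with respect to $S\to S_1$. By \eqref{Dblow}, we can assume that $S=\widehat S_1$ and $C\notin2\Gamma$, and we can take $H$ general. The lattice $K_{S_1}^\perp\subset\Gamma_{S_1}$ is even and unimodular of signature $(1,9)$. So there is an isometry from it to $\Gamma_0$, which we choose to preserve the positive cones. Extend it to $\phi\colon\Gamma_S\to\Gamma_{R_2}$ by $K_{S_1}\mapsto k_1$ and $E\mapsto k_2$. Then $\nu=\SW^J-\SW^{\phi J}\circ\phi$, so Proposition \ref{compare} applies by Lemma \ref{sw}(3). The sum of $\V_C$ over a coset $a+T$ is $|T|\,\V_{\phi C}(\phi a)$. Therefore the proposition says that $\mathcal D^S_C=|T|\,\mathcal D^{R_2}_{\phi C}$, and this vanishes by Case 2.
\end{proof}

\section{Transformation properties}

For $C\in\Gamma/2\Gamma$, choose a lift to $\Pic(S)$ and define the completed generating function
$$\widehat Z^{H}_C=\frac1{|T|}\sum_{C'\in C+T}Z^H_{C'}+|T|\,h_S^2\,\RR^H_C.$$
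If $|T|$ is odd, the first term is just $Z^H_C$. We also put
$$\widehat z^{\,H}_C(\tau)=\frac1{2\pi i\,\eta^6}\,\frac\partial{\partial z}\big(\theta_{1,1}^2\widehat Z^H_C\big)\Big|_{z=0}.$$
By Theorem \ref{main}, $Z_C^H$ has at most a simple pole at $z=0$. So the first term of $\widehat Z_C^H$ contributes to $\widehat z_C^{\,H}$ the average of the series $\lambda Z^H_{C'}|_{y=1}$. These are the generating functions of the unrefined invariants.

\begin{thm}\label{sdual}
Let $S$ be a surface with $p_g=b_1=0$, and let $H\in\cc_S$.
\begin{enumerate}
\item The family $\widehat Z^H_C$ satisfies the $S$-duality laws \eqref{Slaw}.
\item We have $\widehat z^{\,H}_C(\tau+1)=e^{-\pi i(e(S)/6+C^2/2)}\,\widehat z^{\,H}_C(\tau)$ and
$$\widehat z^{\,H}_C(-1/\tau)=-2^{-b/2}(\tau/i)^{-e(S)/2}\sum_{D\in\Gamma/2\Gamma}(-1)^{CD}\,\widehat z^{\,H}_D(\tau).$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) Blowing up multiplies $\widehat Z_C^H$ by $B_\eps$, so we can assume $K^2\le-1$. Let $J$ be neutral. By Theorem \ref{main} and \eqref{vanish}, $\widehat Z^H_C$ is the sum of
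$$|T|\,h_S^2\big(\Theta^{H,J}_C+\RR^H_C-\RR^J_C\big)$$
and the average of $\sum\SW^J(a)\V_C(a)$ over $C+T$. These are $S$-dual by \eqref{zw} and Lemma \ref{V}(3).

(2) Multiply \eqref{Slaw} by $\theta_{1,1}(-1/\tau,z/\tau)^2=-(\tau/i)e^{2\pi iz^2/\tau}\theta_{1,1}(\tau,z)^2$, apply $\partial/\partial z$ at $z=0$, and use $\eta(-1/\tau)^6=(\tau/i)^3\eta(\tau)^6$. The law for $\tau+1$ follows in the same way.
\end{proof}

\section{Examples}

\subsection{Surfaces of general type}
For minimal surfaces of general type the auxiliary blowups can be eliminated.

\begin{thm}\label{gentype}
Let $S$ be minimal of general type with $p_g=0$. There is a del Pezzo surface $R$ and an isometry $\phi\colon\Gamma_S\to\Gamma_R$ with $\phi K_S=-K_R$. For all $C\in\Pic(S)$ and $H\in\cc_S$,
$$Z^{S,H}_C=-|T|\,Z^{R,\phi H}_{\phi C}+\V_C(0)-\V_C(K).$$
\end{thm}

\begin{proof}
If $\Gamma$ is even, it is the hyperbolic plane and $K=(2,2)$, so we take $R=\PP^1\times\PP^1$. Otherwise put $n=9-K^2$, and write $K=x_0\ell-\sum_{j=1}^nx_je_j$ in a diagonal basis of $\Gamma$. All $x_j$ are odd. Choose the basis so that $x_0>0$ is minimal and $x_1\ge\dots\ge x_n>0$. If $n\ge3$, reflection in $\ell-e_1-e_2-e_3$ shows that $x_0\ge x_1+x_2+x_3$. Then $9-n=K^2\ge(9-n)x_3^2$, and equality forces $K=3\ell-\sum e_j$. For $n=2$ use the reflection in $\ell-e_1-e_2$ instead; for $n\le1$ the claim is clear. So $\phi$ exists.

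Blow up $m=K^2+1$ points on both surfaces, and extend $\phi$ by sending each exceptional class to minus an exceptional class. Then $\phi$ preserves $\cc$ and neutral classes, and $-\phi$ preserves $K$. Apply Theorem \ref{main} with $J$ and $\phi J$. The theta functions cancel, because they are odd in $z$. We are left with
$$B_0^m\big(Z^{S,H}_C+|T|Z^{R,\phi H}_{\phi C}\big)=\sum_{a\in\Pic(\widetilde S),\ \chi(a)=1}\big(s(a)+s(-\phi a)-1\big)\V_C(a).$$
By Lemma \ref{sw}(2), the coefficient can be computed after pushing $a$ forward to $S$. Since $-K_R$ is ample, it is then $s(a)-\one(c_aK>0)$. If $s(a)=1$ and $c_aK\le0$, then $|c_aK|\le K^2\le c_a^2$. By the Hodge index theorem $a$ is numerically trivial, and so $a=0$. The coefficient is therefore $\one_0-\one_K$, and Lemma \ref{V}(1) gives the result.
\end{proof}

\subsection{Fake projective planes}
Let $S$ be a fake projective plane. Then $\Gamma=\Z\ell$, $K=3\ell$ and $R=\PP^2$. Take $C=K$. Only $\xi=K$ contributes to \eqref{monosum}, so the monopole part is the term $n_K(0)U_\infty(0)$ of Theorem \ref{gentype}. Subtract it, multiply by $\lambda$ and put $y=1$. For the virtual Euler numbers we obtain the following.

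\begin{cor}
Let $[\ ]_\Z$ denote the part of a series with integral exponents. Then
\begin{multline*}
\sum_d\Big(e^\vir\big(M_S(K,d)\big)+|T|\,e\big(M_{\PP^2}(\ell,d)\big)\Big)q^{d-3/4}\\
=\Bigg[\frac{2^{11}\prod_{n>0}(1-q^n)^{18}}{\prod_{n>0}(1-q^{n/2})^{12}\,\big(\sum_{n\in\Z}q^{n^2/4}\big)^9}\Bigg]_\Z.
\end{multline*}
In particular, the virtual Euler numbers for $d=3/4$ and $d=7/4$ are $2048-|T|$ and $20754432-9|T|$.
\end{cor}

\begin{rem}
The first number can be checked directly from Proposition \ref{pairs}. Take $C=7\ell$ numerically, $d=3/4$ and $P=1$. The proposition gives $W(0)+(|T|-1)W(K)$. The term $W(K)$ is a sum of two integrals over $S$ and equals $-\frac14-\frac34=-1$. The term $W(0)$ is one quarter of the top Segre number of $(10\ell)^{[13]}$ on $S^{[13]}$. By Lehn's formula \cite{MOP},
$$W(0)=\tfrac14\Coeff_{x^{13}}\frac{(1-6x+6x^2)^2}{(1-x)^2(1-2x)}=2047.$$
The total is again $2048-|T|$.
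\end{rem}

\end{document}
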